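# Very Ampleness on Gorenstein Semi-Log Canonical Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the very ampleness half of Fujita's problem for complex projective surfaces $X$ with Gorenstein semi-log canonical singularities. For $L$ ample, no uniform $m$ makes $K_X+mL$ very ample, even if $X$ is normal with one singular point. The least $m$ that works for all surfaces of multiplicity at most $e$ is $\max(4,e+1)$. In contrast, $2K_X+7L$ is always very ample. If $K_X$ is numerically trivial, then $2L$ is base point free and $3L$ is very ample.

## I. Introduction

Our subject is projective embeddings of connected complex projective surfaces with Gorenstein semi-log canonical (slc) singularities. This class contains the surfaces with rational double points, the Gorenstein stable surfaces, and the usual limits of polarized K3 and abelian surfaces. Its members may be reducible, and may have points of arbitrarily large embedding dimension.

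In dimension two, Fujita's conjecture [Ft] says that $K_X+3L$ is base point free and $K_X+4L$ is very ample for every ample line bundle $L$. Reider [Re] proved both statements for smooth surfaces, and Fujino [Fn] extended the first to slc surfaces. Work on the second has needed further hypotheses. The criteria of [Sa2] and [Ln] concern normal surfaces and involve invariants of the singular points. The papers [LR1] and [LR2] allow non-normal surfaces but treat the log canonical polarization, for which [LR2] obtains the optimal multiple 5. When $K_X\equiv0$, the multiple 3 is classical for abelian and K3 surfaces [SD], while the results for special kinds of degenerations in [SB2] and [AN] use the multiples 4 and 5. With no further hypothesis, [Fn] and Castelnuovo–Mumford regularity [Lz, 1.8.22] give very ampleness of $4K_X+13L$, and of $10L$ when $K_X\equiv 0$.

Section II collects what we need about normal surfaces. Section III contains the main result, Theorem III.1. As in [Fn] and [LR1], we first embed the non-klt locus and then study the sections vanishing on it. For these we use Sakai's form of Reider's method [Sa2], together with an adjunction argument that is insensitive to multiplicities (Lemma II.5). One consequence is the following.

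**Theorem I.1.** *Let $L$ be an ample line bundle on a Gorenstein slc surface $X$. Then $2K_X+7L$ is very ample, and if $K_X\equiv0$ then $3L$ is very ample. Neither 7 nor 3 can be lowered. On the other hand, for every $m$ there is such a pair $(X,L)$, with $X$ normal and rational and with a single singular point, for which $K_X+mL$ is not very ample.*

The proof comes at the end of Section III, but the last assertion is easy to explain. A rational curve with $b$ branches in independent directions at one point cannot be embedded with degree less than $2b-1$. Through a simple elliptic point of multiplicity $4r$ we will produce such a curve with $b=2r$, with canonical degree $3r-2$ and with $L$-degree 1. The missing degree grows with $r$, so a fixed multiple of $L$ cannot supply it. A second copy of $K_X$ can.

## II. Results on normal surfaces

In this section $S$ is a normal projective surface, $f:Y\to S$ is a resolution, and $A$ and $L$ are ample line bundles on $S$. We write line bundles additively and omit pullbacks. An effective exceptional divisor $G$ is *anti-nef* if $G\cdot C\le0$ for every exceptional curve $C$. A sheaf $\mathcal F$ *separates* a finite subscheme $\xi$ if $H^0(\mathcal F)\to\mathcal F\otimes\mathcal O_\xi$ is onto.

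Choose $\mu>0$ with $A\cdot C\ge\mu$ for all curves $C\subset S$, and put
$$\theta=4\mu(1-\mu/A^2).$$
Then $\theta\le A^2$. If $A-mL$ is nef with $m>0$, we may take $\mu=m$, and then
$$\theta\ge4(m-1/L^2).\tag{$*$}$$

We use the vanishing theorem in the form $H^1(Y,K_Y+\lceil P\rceil)=0$ for a nef and big $\mathbf Q$-divisor $P$. On surfaces this needs no normal crossing hypothesis [Sa1]. The argument for the first lemma is that of [Sa2].

**Lemma II.1.** *If $G$ is anti-nef and $-G^2<\theta$, then $H^1(Y,K_Y+A-G)=0$.*

*Proof.* Put $F=A-G$. Since $F^2>0$ and $F\cdot A>0$, the class $F$ is big. Let $F=P+N$ be its Zariski decomposition. Then $H^1(K_Y+F-B)=0$ for $B=\lfloor N\rfloor$.

If a component $C$ of $B$ has $(F-B)\cdot C>0$, then $H^1(C,\omega_C(F-B))=0$, so the vanishing persists when $B$ is replaced by $B-C$. Repeating this, we either reach $B=0$ and are done, or reach $0<B\le N$ with $(F-B)\cdot B\le0$. In the latter case put $\beta=A\cdot B$, so that
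$$\beta\le B^2+G\cdot B.$$
The right side is negative if $B$ is exceptional. Hence $B$ is not exceptional, and $\beta\ge\mu$.

Next, $(F-2B)^2\ge F^2>0$ and $(F-2B)\cdot P=P^2>0$. Thus $(F-2B)\cdot A>0$, that is, $\beta<A^2/2$. By the Hodge index theorem,
$$\beta\le(B+G/2)^2-G^2/4\le\beta^2/A^2-G^2/4.$$
Since $t(1-t/A^2)$ increases on $[0,A^2/2]$, this gives $\theta\le-G^2$, a contradiction. ∎

The following local facts are known; see [A, Theorem 4] for (a), and [Lf] and [Rd, Chapter 4] for (b). We call a simple elliptic or cusp singularity an *elliptic point*.

**Lemma II.2.** *Let $f$ be minimal, and let $p\in S$ be a singular point with maximal ideal $\mathfrak m$ and fundamental cycle $Z$. Put $F_j=(f_*\mathcal O_Y(-jZ))_p$ and $d=-Z^2$.*

*(a) If $p$ is rational, then $F_j=\mathfrak m^j$, and $p$ has multiplicity $d$.*

*(b) If $p$ is an elliptic point, then $Z$ is reduced, $K_Y+Z=f^*K_S$ near $Z$, and $p$ has multiplicity $\max(2,d)$. The map $\mathfrak m\to H^0(Z,\mathcal O_Z(-Z))$ is onto. Moreover $F_{c+1}\subset\mathfrak m^2$, where $c=3$ if $d=1$, $c=2$ if $d=2$, and $c=1$ if $d\ge3$.*

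In case (b) we call $d$ the *degree* of the point.

**Corollary II.3.** *Let $\mathcal F=f_*\omega_Y\otimes A$, and let $U\subset S$ consist of the smooth points and rational double points. If $\theta>4$, then $\mathcal F$ is generated by global sections on $U$. If $\theta>9$, then $\mathcal F$ separates every length two subscheme of $U$.*

*Proof.* The sheaf $\mathcal F$ is independent of the resolution and invertible on $U$. Take the minimal resolution and blow up the smooth points in question. Near $p\in U$ we have $\mathfrak m_p^j\mathcal F=f_*\mathcal O_Y(K_Y+A-G)$, where $G=(j+1)E$ at a smooth point with exceptional curve $E$, and $G=jZ$ at a rational double point. So $-G^2$ is at most 4 for one point with $j=1$, at most 8 for two such points, and at most 9 for one point with $j=2$. Apply Lemma II.1 and the Leray spectral sequence. ∎

**Lemma II.4.** *Let $f$ be minimal. Then $K_Y+3L$ is nef. If $Y\ne\mathbf P^2$, then $K_Y+2L$ is nef, and $K_Y+L$ is also nef unless $Y$ is a $\mathbf P^1$-bundle on whose fibers $L$ has degree 1.*

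*Proof.* By the cone theorem it suffices to test on $(-1)$-curves, on fibers of $\mathbf P^1$-bundles, and on lines in $\mathbf P^2$. None of these is contracted by $f$, so each has $L$-degree at least 1. ∎

On anticanonical rational surfaces, Harbourne [H, Lemma III.9] subtracts the anticanonical divisor from a nef class and checks nefness on exceptional curves. The next lemma applies the same device to part of a boundary.

**Lemma II.5.** *Let $f$ be minimal, and suppose $K_Y+T=f^*\Lambda$ for a reduced divisor $T$ and a line bundle $\Lambda$ on $S$. Then $\Lambda+3L$ is nef. If $G$ is anti-nef and $0<G\le T$, then $\Lambda+2L-G$ is nef.*

*Proof.* Consider the second claim. Since $G\ne0$, we have $Y\ne\mathbf P^2$. Let $C$ be an irreducible curve on $Y$. If $C$ is exceptional, the claim holds because $G$ is anti-nef. If $C$ is a non-exceptional component of $T$, then
$$\Lambda\cdot C=(K_Y+C)\cdot C+(T-C)\cdot C\ge-2+G\cdot C,$$
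while $2L\cdot C\ge2$. For any other $C$ we have $(\Lambda-G)\cdot C\ge K_Y\cdot C$, and Lemma II.4 applies. The same argument with $G=0$ and $3L$ proves the first claim. ∎

## III. Results on semi-log canonical surfaces

From now on $X$ is a Gorenstein slc surface. Double points will cost no more than smooth points do. At a point of higher multiplicity there are two obstacles. A double curve may pass through the point many times, and the fundamental cycles above the point may be very negative. Each obstacle can defeat any fixed multiple of $L$, but adjunction bounds both in terms of $K_X$.

**Theorem III.1.** *Let $L$ be an ample line bundle on $X$, and let every point of $X$ have multiplicity at most $e$.*

*(a) If $A$ is a line bundle such that $A-4L$ and $A-K_X-3L$ are nef, then $K_X+A$ is very ample.*

*(b) If $K_X\equiv0$, then $2L$ is base point free and $3L$ is very ample.*

*(c) The bundle $K_X+mL$ is very ample for $m\ge\max(4,e+1)$. This bound is optimal for every $e$.*

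*(d) If $X$ is normal, then $K_X+mL$ is very ample for $m\ge\max(4,\lfloor e/4\rfloor+2)$. If in addition $L^2\ge5$, then $m\ge\max(3,\lfloor e/4\rfloor+1)$ suffices, and this bound is optimal for every $e$.*

By (a), Fujita's bound $K_X+4L$ holds whenever $L-K_X$ is nef. The case $L=K_X$ is the Gorenstein, boundary-free case of the theorem of [LR2].

We prove Theorem III.1 after a series of lemmas, and first recall the structure of $X$; see [KSB, Theorem 4.21], [SB1] and [K, Chapter 5].

Let $\nu:\bar X\to X$ be the normalization, with conductors $D\subset X$ and $\bar D\subset\bar X$. These are reduced curves, and a function on $\bar X$ comes from $X$ exactly when its restriction to $\bar D$ comes from $D$. The singular points off $D$ are rational double points and elliptic points. The points of $D$ are normal crossing points, pinch points and degenerate cusps. Over the first two kinds, $\bar X$ and $\bar D$ are smooth and the fiber of $\nu$ has length two.

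Over a degenerate cusp $x$ lie $n\ge1$ points. At each of them $(\bar X,\bar D)$ is formally a toric surface with its two boundary branches; we call these germs the *sheets* at $x$. The $2n$ branches are identified in pairs so that the sheets form a cycle, and $D$ is formally the union of the $n$ coordinate axes in $\mathbf A^n$. The fiber of $\nu$ is reduced if $n\ge2$ and has length two if $n=1$.

Let $W$ be the reduced union of $D$ and the elliptic points, with ideal sheaf $J$. Let $Y$ be the minimal resolution of $\bar X$, possibly disconnected, and let $\pi:Y\to X$ be the induced map. With $T=\pi^{-1}(W)_{\rm red}$ we have $K_Y+T=\pi^*K_X$ and $J=\pi_*\mathcal O_Y(-T)$. So for $A$ ample and $M=K_X+A$,
$$J\otimes M=\pi_*\mathcal O_Y(K_Y+A).$$
This is the direct sum, over the components of $\bar X$, of the direct images of the sheaves $\mathcal F$ of Corollary II.3.

Call $x\in W$ *large* in either of two cases:

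- $x$ is an elliptic point of degree at least 3;
- $x$ is a degenerate cusp, and the multiplicities of $\bar X$ at the points over $x$ add up to at least 3.

For large $x$, let $G_x$ be the sum of the fundamental cycles of the singular points of $\bar X$ over $x$. It is reduced and anti-nef, with $G_x\le T$. The multiplicity of $X$ at $x$ is at least the sum of the multiplicities of $\bar X$ over $x$. Hence Lemma II.2 gives
$$-G_x^2\le\operatorname{mult}_xX,\qquad\text{and}\qquad n\le\operatorname{mult}_xX\ \text{ at a degenerate cusp.}\tag{$**$}$$
If $x\in D$ is not large, then the fiber $\nu^{-1}(x)$ has length two and is supported at smooth points or rational double points.

**Lemma III.2.** *If $x$ is large, then $(\pi_*\mathcal O_Y(-T-G_x))_x\subset\mathfrak m_x^2$.*

*Proof.* For elliptic points this is Lemma II.2(b). Let $x$ be a degenerate cusp, and work in complete local rings. Then $J_x=\bigoplus I_p$, where $I_p$ is the ideal of $\bar D$ in the sheet at $p$. By Lemma II.2(a), we must show that $\mathfrak m_x^2$ contains $I_p\cap\mathfrak m_p^2$ when $p$ is singular, and contains $I_p$ when $p$ is smooth. Note that for $n\ge2$ the map $\mathfrak m_x\to\mathfrak m_p$ is onto, so that $\mathfrak m_pI_p\subset\mathfrak m_x^2$.

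Let $p$ be singular. Let $z_0,\dots,z_{k+1}$ be the minimal monomial generators of $\mathfrak m_p$ in their natural order. Then $k\ge1$, with equality exactly for a rational double point, and $I_p=(z_1,\dots,z_k)$. Every monomial has the form $z_i^az_{i+1}^b$, so $I_p\cap\mathfrak m_p^2=\mathfrak m_pI_p$. This settles the case $n\ge2$.

If $n=1$, then $k\ge2$ since $x$ is large. A parameter on $D$ lifts to some $t\in\mathfrak m_x$ with $t\equiv\alpha z_0+\beta z_{k+1}$ modulo $I_p$, where $\alpha$ and $\beta$ are units. For $j\ge i+2$, the monomial $z_iz_j$ is divisible by $z_{i+1}z_{j-1}$ [Ri]. Since $k\ge2$, for each $1\le j\le k$ at least one of $z_0z_j$ and $z_jz_{k+1}$ lies in $I_p^2$. Both therefore lie in the $\mathcal O_p$-ideal $tI_p+I_p^2$. Hence
$$\mathfrak m_pI_p=tI_p+I_p^2\subset\mathfrak m_x^2.$$

Now let $p$ be smooth, so that $n\ge2$, and write $I_p=(uv)$. Extend $u$ to $\tilde u\in\mathfrak m_x$ vanishing on all branches of $D$ except the $u$-axis, and on all sheets not containing that branch. Extend $v$ likewise. If $n\ge3$, then $\tilde u\tilde v$ vanishes on every other sheet. If $n=2$, the other point $q$ is singular, and the restriction of $\tilde u\tilde v$ to its sheet lies in $I_q\cap\mathfrak m_q^2\subset\mathfrak m_x^2$. In both cases the element $uv$ of $I_p$ lies in $\mathfrak m_x^2$. So does $\mathfrak m_pI_p$, and therefore so does $I_p$. ∎

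For a component $\Gamma$ of $D$, let $\tilde\Gamma$ be its normalization and $g_\Gamma$ the genus of $\tilde\Gamma$. Let $P_\Gamma\subset\tilde\Gamma$ be the reduced preimage of the degenerate cusps, and put $b_\Gamma=\deg P_\Gamma$. By the local form of $D$, a section of a line bundle on $W$ consists of values at the elliptic points and degenerate cusps, together with sections on the curves $\tilde\Gamma$ taking these values on $P_\Gamma$.

**Lemma III.3.** *Let $A$ be ample and $M=K_X+A$.*

*(a) We have $K_X\cdot\Gamma\ge2g_\Gamma-2+b_\Gamma$.*

*(b) The maps $H^0(X,M)\to H^0(W,M)$ and $H^0(\tilde\Gamma,M)\to H^0(P_\Gamma,M)$ are onto.*

*(c) If $A\cdot\Gamma\ge2$ for all $\Gamma$, then $M|_W$ is base point free. If, for all $\Gamma$, the degree $A\cdot\Gamma$ is at least 3 and exceeds the number of branches of $\Gamma$ at each point, then $M|_W$ is very ample.*

*Proof.* The normalization of $\bar D$ gives a double cover of $\tilde\Gamma$, possibly disconnected, which is unramified over $P_\Gamma$. On this cover $K_X$ pulls back to the canonical class plus the $2b_\Gamma$ points over $P_\Gamma$. Hurwitz's formula gives (a).

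We have $H^1(X,J\otimes M)\subset H^1(Y,K_Y+A)=0$, which gives the first part of (b). By (a), the bundle $M(-P_\Gamma)$ on $\tilde\Gamma$ has degree at least $2g_\Gamma-2+A\cdot\Gamma$. So it has no $H^1$, and it separates every divisor of degree less than $A\cdot\Gamma$. Its sections extend by zero to $W$. The cotangent space of $D$ at a degenerate cusp is the direct sum of those of the branches, so the remaining claims follow. ∎

For a component $S$ of $X$, write $\bar S$ for its normalization. Write $S^\circ$ for the open set of points of $S$ lying on no other component.

**Lemma III.4.** *Let $A$ be ample and $M=K_X+A$. Assume that*

1. *$M|_W$ is very ample;*
2. *$H^1(Y,K_Y+A-G_x)=0$ for every large $x$;*
3. *$\theta>4$ on every component of $\bar X$.*

*Then $M$ is base point free. It separates every length two subscheme of $X$, except possibly those contained in $S^\circ$ for a component $S$ with $\theta\le9$.*

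*Proof.* By Lemma III.3(b), $M$ is generated along $W$ and separates the length two subschemes of $W$. By Corollary II.3, every $y\notin W$ admits a section that is nonzero at $y$ and vanishes on $W$ and on all components not containing $y$. Thus $M$ is base point free, and it separates two points unless both lie off $W$ on the same component. Such pairs, and tangent vectors off $W$, are covered by Corollary II.3 when $\theta>9$.

It remains to treat tangent vectors at $x\in W$. Sections vanishing at $x$ already span the cotangent space of $W$. So it suffices that sections of $J\otimes M$ span the image of $J_x$ in $\mathfrak m_x/\mathfrak m_x^2$.

If $x$ is large, this follows from (2) and Lemma III.2.

If $x$ is an elliptic point of degree 1 or 2, it lies on only one component, so we may assume $\theta>9$ there. Use Lemma II.2(b) and apply Lemma II.1 to $3Z$ or $2Z$, whose squares are $-9$ and $-8$ respectively.

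Otherwise $\nu^{-1}(x)$ has length two, and $J\otimes M$ is generated at $x$ once the sheaves $\mathcal F$ separate this fiber. By Corollary II.3, this needs only $\theta>4$ if the fiber meets two components. If it meets just one, then $x\in S^\circ$ and $\theta>9$ suffices. ∎

When $K_X\equiv0$ and $M=3L$, the exception in Lemma III.4 concerns only components of degree one. On these we use sections that do not vanish on $W$.

**Lemma III.5.** *Let $K_X\equiv0$, and let $S$ be a component on which $L^2=1$. Then $2L$ has no base point on $S\setminus W$, and $3L$ separates every length two subscheme of $S^\circ$.*

*Proof.* Let $k\in\{2,3\}$. Lemma III.3(a) gives $b_\Gamma\le2$ for all $\Gamma$, so $3L|_W$ is very ample by Lemma III.3(c).

We use the following extension principle. A section $s$ of $kL$ on $\bar S$ comes from $X$ provided it agrees over $W$ with the pullback of some $t\in H^0(W,kL)$. Indeed, lift $t$ to $X$ by Lemma III.3(b). The difference on $\bar S$ is then a section of the corresponding summand of $J\otimes kL$.

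Let $Y_S$ be the component of $Y$ over $S$, and put $\Delta=\bar D\cap\bar S$. Then $\Delta\cdot L=-K_{Y_S}\cdot L$, which is odd because $L^2=1$.

*Case 1: $Y_S\ne\mathbf P^2$.* By Lemma II.4, $\Delta\cdot L\le2$, so $\Delta\cdot L=1$. Thus $\Delta$ is irreducible and maps birationally to a component $\Gamma$ of $D$. The other curve over $\Gamma$ lies on another component of $\bar X$, so $S^\circ$ misses $D$. Since $b_\Gamma\le2$, the curve $\Delta$ has at most one node. Any section $s$ therefore prescribes consistent values on $P_\Gamma$, and Lemma III.3(b) supplies $t$. So every section of $kL$ on $\bar S$ comes from $X$, and we may work on $\bar S$.

We have $(K_{Y_S}+L)\cdot L=0$. If $K_{Y_S}+L$ is nef, it is numerically trivial by the Hodge index theorem. Then $\bar S$ has only rational double points, and $-K_{\bar S}\equiv L$.

Otherwise $Y_S$ is a $\mathbf P^1$-bundle with fibers of degree 1, whose base is elliptic by adjunction. If $Y_S=\bar S$, then $-K_{\bar S}\equiv\Delta$ and $\Delta^2=0$. If not, $\bar S$ is obtained by contracting a section $\sigma$ with $L\cdot\sigma=0$. Then $\sigma^2=-1$, so $\bar S$ has Picard number one and a single elliptic point of degree 1.

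In all these cases $\bar S$ is Gorenstein and log canonical with no large points, and $-K_{\bar S}$ is nef of $L$-degree 1. For $A=kL-K_{\bar S}$ we may take $\mu=k$, and $A^2\ge k^2+2k$. This gives $\theta\ge6$ for $k=2$ and $\theta\ge48/5$ for $k=3$. Corollary II.3 and Lemma III.4, applied to $\bar S$, finish this case.

*Case 2: $\bar S=\mathbf P^2$.* Now $L=\mathcal O(1)$, and $\Delta$ is a cubic with at worst nodes. Let $Q$ be the part of $\Delta$ that double covers its image in $D$. Its degree is even, so either $Q$ is empty, or $Q$ is a conic and $\Delta-Q$ is a line.

A form $s$ of degree $k$ that vanishes on $Q$ and at the nodes of $\Delta$ comes from $X$. To see this, take $t$ equal to $s$ on the image of $\Delta-Q$ and zero on the rest of $W$.

If $Q$ is a conic, it contains all the nodes. If $Q$ is empty, there are at most three nodes, and three nodes are never collinear. In either case the quadratic forms satisfying our vanishing condition have no common zero outside $Q$ and the nodes. This proves the claim for $2L$.

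Multiply these quadratic forms by all linear forms. The resulting sections of $3L$ separate the length two subschemes of $S^\circ\setminus W$. The preimage of $S^\circ$ misses $\Delta-Q$, so on $S^\circ$ these sections lie in $J\otimes3L$. They also generate it there, because the fibers of $\nu$ over $S^\circ$ have length at most two and $\mathcal O(1)$ separates them.

Hence, if $\xi\subset S^\circ$ has length two and meets $W$ in length one, some section vanishes on $\xi\cap W$ but not on $\xi$. Since $3L$ is generated along $W$, it separates $\xi$. Subschemes of $W$ are separated by Lemma III.3. ∎

We turn to the examples. In both, we blow up points on a curve so as to give it degree one, as in Miranda's examples of small Seshadri constants [Lz, 5.2.1].

**Lemma III.6.** *For each $r\ge2$ there is a normal rational surface $X$ whose only singularity is a simple elliptic point of multiplicity $4r$, and an ample line bundle $L$ with $L^2=7$, such that $K_X+mL$ is not very ample for any $m\le r$.*

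*Proof.* On $\mathbf P^1\times\mathbf P^1$ take smooth curves $E_0$ and $B_0$ of bidegrees $(2,2)$ and $(1,r-1)$, meeting transversely in $2r$ points. Choose a reduced divisor $p_1+\cdots+p_{4r+8}$ on $E_0\setminus B_0$ in the class $(2B_0+E_0)|_{E_0}$. Then choose very general points $q_1,\dots,q_{3r-2}$ on $B_0$.

Let $Y$ be the blow up at all these points. Let $E$ and $B$ be the proper transforms, and let $R$ be the exceptional curve over $q_1$. Then
$$E^2=-4r,\qquad B^2=-r,\qquad B\cdot E=2r.$$
The divisor $2B+E$ has degree zero on $B$ and trivial restriction to $E$. Put
$$L=R+2(2B+E).$$
Then $L|_E$ is trivial, $L\cdot B=1$, $L\cdot R=3$ and $L^2=7$.

We claim that $L\cdot C>0$ for every irreducible curve $C\ne E$. If not, $C$ is disjoint from $B\cup E$. It is then the proper transform of a curve $C_0$, with multiplicities $a_i$ at $p_i$ and $b_j$ at $q_j$, and the bundle $\mathcal O(C_0)(-\sum a_ip_i-\sum b_jq_j)$ is trivial on $B_0\cup E_0$. Some $b_j$ is nonzero, since $B_0$ is ample.

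Now for $b\ne0$, an isomorphism $\mathcal O(bq)\cong\mathcal O(bq')$ on $B_0\cup E_0$ forces the cross ratio of $q$, $q'$ and two points of $B_0\cap E_0$ to be a $b$-th root of unity. So each of the countably many possible classes of $C$ imposes a proper closed condition on the $q_j$. Very general points satisfy none of these conditions, which proves the claim.

By Grauert's criterion there is a contraction $f:Y\to X$ of $E$ to a point $x$ of a normal Moishezon surface. The point $x$ is simple elliptic of degree $4r$. The classes $L-E$ and $K_Y$ have the same degree on $E$, so $R^1f_*\mathcal O_Y(L-E)=0$ by relative vanishing. Hence a trivialization of $L|_E$ extends to a neighborhood of $E$, and $L$ descends to $X$. It is ample by the Nakai–Moishezon criterion, so $X$ is projective.

The sections of $K_X+mL$ vanishing at $x$ form $H^0(Y,K_Y+mL)$. Suppose $K_X+mL$ is very ample. Then these sections span $\mathfrak m_x/\mathfrak m_x^2$, so by Lemma II.2(b) they map onto $H^0(E,\mathcal O_E(-E))$. That bundle has degree $4r$, so it separates the $2r$ points of $B\cap E$. But restriction to these points factors through $H^0(B,K_Y+mL)$. Since $B\cong\mathbf P^1$ and $(K_Y+mL)\cdot B=r-2+m$, we get $r-1+m\ge2r$, that is, $m>r$. ∎

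**Lemma III.7.** *For each $e\ge3$ there is an irreducible Gorenstein slc surface $X$ of largest multiplicity $e$, and an ample line bundle $L$, such that $K_X+mL$ is not very ample for any $m\le e$.*

*Proof.* Choose distinct points $t_i\in\mathbf P^1$, indexed by $i\in\mathbf Z/e$. Let $D$ be the seminormal curve obtained by identifying all of them to one point $x$. Let $\bar D$ be the nodal union of two copies of $\mathbf P^1$ in which $t_i$ on the second copy is identified with $t_{i+1}$ on the first. The identity on each copy defines a map $\bar D\to D$. Fix a line bundle $\lambda$ of degree 1 on $D$.

Embed $\bar D$ in a smooth projective surface [AK]. Choose $H$ on this surface so ample that $H-\bar D$ is ample and $H|_{\bar D}-\lambda$ is very ample. Let $\bar X$ be the blow up at the points of a general divisor of the latter bundle, with exceptional curves $R_j$.

The class $\bar L=H-\sum R_j$ is the pullback of $H-\bar D$ plus the proper transform of $\bar D$. It has degree 1 on each $R_j$, and it restricts to $\lambda$ on that proper transform, which we again call $\bar D$. So $\bar L$ is ample by the Nakai–Moishezon criterion.

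Let $X$ be the pushout of $\bar X\leftarrow\bar D\to D$. The bundles $\bar L$ and $\lambda$ glue to a line bundle $L$ [Fe], which is ample because $\bar L$ is. The surface $X$ has normal crossings along $D\setminus\{x\}$. At $x$ it is formally a cycle of $e$ coordinate planes in $\mathbf A^e$, which is a degenerate cusp of multiplicity $e$.

We have $K_X\cdot D=e-2$ and $L\cdot D=1$. So the sections of $K_X+mL$ on $D$ vanishing at $x$ form $H^0(\mathbf P^1,\mathcal O(m-2))$. They can span the $e$-dimensional cotangent space of $D$ at $x$ only if $m\ge e+1$. ∎

*Proof of Theorem III.1.* We check the hypotheses of Lemma III.4.

(a) By $(*)$, $\theta\ge12$ on every component. For each $\Gamma$ we have $A\cdot\Gamma\ge4$, and Lemma III.3(a) gives
$$A\cdot\Gamma\ge K_X\cdot\Gamma+3\ge b_\Gamma+1.$$
So $M|_W$ is very ample. For large $x$, write
$$A-G_x=(K_X+2L-G_x)+L+(A-K_X-3L).$$
By Lemma II.5 this is nef and big on each component of $Y$ that meets $G_x$. On the other components it equals $A$. The vanishing theorem gives hypothesis (2).

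(b) First take $A=2L-K_X$. There are no base points on $W$ by Lemma III.3. Off $W$ there are none on components with $L^2\ge2$, since there $\theta\ge6$, and none on the remaining components by Lemma III.5.

Now take $A=3L-K_X$. Since $A\cdot\Gamma\ge3$ and $A-K_X-3L\equiv0$, hypotheses (1) and (2) hold as in (a). By $(*)$, $\theta\ge8$ on every component, and $\theta\ge10$ where $L^2\ge2$. Lemmas III.4 and III.5 together cover all length two subschemes.

(c) Take $A=mL$. Then $\theta\ge4(m-1)>\max(9,e)$. By $(**)$, Lemma III.3(c) gives hypothesis (1), and Lemma II.1 gives hypothesis (2). Optimality follows from Lemma III.7 for $e\ge3$, and from $(\mathbf P^2,\mathcal O(1))$ for $e\le2$.

(d) Here $W$ is finite, so hypothesis (1) is automatic. Under either assumption on $m$, the inequality $(*)$ gives $\theta>\max(9,e)$, and we conclude as in (c). For $e\ge8$, optimality follows from Lemma III.6 with $r=\lfloor e/4\rfloor$. For smaller $e$, take $L=\mathcal O(1,3)$ on $\mathbf P^1\times\mathbf P^1$, where $K_X+2L$ is not ample. ∎

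*Proof of Theorem I.1.* By Lemma II.5, $K_X+3L$ is nef. So Theorem III.1(a) applies to $A=K_X+7L$. On $(\mathbf P^2,\mathcal O(1))$ the bundle $2K_X+6L$ is trivial, so 7 cannot be lowered. The claim for $K_X\equiv0$ is Theorem III.1(b), and $2L$ is not very ample on a K3 surface of degree two. The last assertion is Lemma III.6. ∎

**Remark III.8.** Two matters are left open. For normal surfaces with $L^2\le4$, we have not decided whether the additional unit in Theorem III.1(d) is needed when $e\ge12$. We also make no claim for non-Gorenstein surfaces, since Lemma III.2 rests on the list of Gorenstein singularities. The examples above are singular, and do not bear on Fujita's conjecture for smooth varieties.
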